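\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PCC}{\operatorname{PCC}}
\newcommand{\DCC}{\operatorname{DCC}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}

\title{The Algebraic Communication Complexity of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

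\begin{document}
\maketitle

\begin{abstract}
Alice and Bob hold $X,Y\in\F^n$, where $\F\in\{\R,\C\}$, and send values of polynomials in their own inputs to a referee. The referee must decide whether $F(X,Y)\le0$ (over $\R$) or $F(X,Y)=0$ (over $\C$). Blanc, Dwivedi, Hansen, Limaye and Mahajan proved that probabilistic protocols need $2n$ messages if $F$ is irreducible and a bordered Hessian of $F$ is nonsingular at some zero. We remove the Hessian hypothesis and determine the complexity in terms of an invariant $\rho(F)$ defined by transcendence degrees.
\begin{itemize}
\item \textbf{A lower bound for every hypersurface.} For irreducible $F$, taking both signs if $\F=\R$, every protocol with error below $1/2$ needs $\rho(F)$ messages. This gives the tight bound $2n$ for inner product, answering a question of Blanc et al.
\item \textbf{Matching protocols.} Deterministically, $\rho(F)+4$ messages suffice. Over $\C$, the complexity is exactly $\rho(F)$ at error $0.495$. Under a regularity condition it is exactly $\rho(F)$ at every positive error over $\C$, and at some error below $1/2$ over $\R$. An example shows that this condition is needed.
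\item \textbf{Extensions.} We obtain an exact formula in the real Blum--Shub--Smale variant of the model, and a formula up to an additive $4$ for reducible complex hypersurfaces.
\end{itemize}
\end{abstract}

\section{Introduction}

Algebraic communication complexity counts the field elements that two players must reveal in order to solve a problem on their joint input. Abelson~\cite{Abe80} studied this question for evaluating a function, and Grigoriev~\cite{Gri08} for recognizing a set. In Grigoriev's model, each message is the value of a polynomial in the sender's input, and a referee branches on polynomial tests of the transcript. We write $\DCC(S)$ for the deterministic complexity of a set $S$, and $\PCC^\delta(S)$ for its probabilistic complexity with error $\delta\in(0,1/2)$. The customary choice is $\delta=1/3$. Sending all coordinates costs $2n$.

\paragraph*{Recognizing a hypersurface.}
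For $F\in\F[X,Y]$, put $V(F)=\{F=0\}$ and, over $\R$, $S(F)=\{F\le0\}$. To treat both fields together, let $S_F$ denote $S(F)$ if $\F=\R$ and $V(F)$ if $\F=\C$. Let $\HH(F)=(\partial^2F/\partial X_i\partial Y_j)$ be the mixed Hessian, and let
\[
R_F=\det\begin{pmatrix}\HH(F)&\nabla_XF\\(\nabla_YF)^T&0\end{pmatrix}.
\]
The strongest general result known to us is the following.

\begin{theorem}[Blanc, Dwivedi, Hansen, Limaye and Mahajan~\cite{BDHLM}]\label{thm:old}
If $F$ is irreducible and $R_F(u)\ne0$ for some $u\in V(F)$, then $\PCC^{1/3}(S_F)\ge2n$.
\end{theorem}

When this hypothesis fails, the same paper gives the bound $2(r-2)$ from an $r\times r$ minor of $\HH(F)$ that $F$ does not divide. For the inner product $\IP_n=\sum_iX_iY_i$ this yields $2n-4$, and its authors ask whether $2n$ holds. For other polynomials the loss is much larger, as we shall see for the determinant.

\subsection{Our results and techniques}

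\subsubsection{Summary and organization}
\begin{itemize}
\item Section~\ref{sec:upper} gives three protocols for a general hypersurface: a deterministic one, a probabilistic one over $\C$, and a probabilistic one over $\R$.
\item Section~\ref{sec:lower} proves the lower bound that these protocols match.
\item Section~\ref{sec:new} treats concrete problems, an example that limits the exact formula, and reducible polynomials.
\item Section~\ref{sec:bss} treats players who compute with Blum--Shub--Smale (BSS) machines.
\end{itemize}

\subsubsection{Framework for probabilistic communication}

\noindent\textbf{Notation.}
Write a nonzero polynomial $F$ as
\[
F=\sum_{i=1}^kf_i(X)g_i(Y)=\langle f(X),g(Y)\rangle
\]
with $k$ minimal. The $f_i$ form a basis for the span of the coefficients of $F$ as a polynomial in $Y$. Let $K_X=\F(f_i/f_j:i,j\le k)$, and define
\begin{align*}
d_X&=\trdeg_\F K_X,\qquad e_X=\trdeg_\F\F(f_1,\dots,f_k),\\
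\rho_X&=\min\{r:\text{ $K_X$ is algebraic over $\F(a_1,\dots,a_r)$ for some $a_1,\dots,a_r\in\F[X]$}\}.
\end{align*}
Both $d_X$ and $e_X$ are ranks of Jacobian matrices, and
\[
d_X\le\rho_X\le e_X\le d_X+1.
\]
Define $K_Y,d_Y,e_Y,\rho_Y$ from $g$ in the same way. Put $d(F)=d_X+d_Y$, $e(F)=e_X+e_Y$ and $\rho(F)=\rho_X+\rho_Y$.

We call $F$ \emph{admissible} if it is irreducible, involves both $X$ and $Y$, and takes both signs when $\F=\R$.

\begin{theorem}[Lower bound]\label{thm:lower}
If $F$ is admissible, then $\PCC^\delta(S_F)\ge\rho(F)$ for every $\delta<1/2$.
\end{theorem}

The hypothesis of Theorem~\ref{thm:old} implies that $F$ is admissible and $d(F)=2n$ (Lemma~\ref{lem:regular}), so that theorem is a special case. The sign condition cannot be dropped: $\sum_i(X_i-Y_i)^2\le0$ is the equality problem, which has constant probabilistic complexity.

\medskip\noindent\textbf{Proof technique.}
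As in~\cite{Gri08,BDHLM}, some test must be a multiple of $F$. We factor this test instead of differentiating it. Its factors, as polynomials in $Y$, are defined over the algebraic closure of the field generated by Alice's messages.

\subsubsection{Matching protocols}

Call $F$ \emph{regular} if $\rho(F)=e(F)$. An admissible $F$ is regular if, for each player, either $F$ is homogeneous in that player's variables or that player's coefficients have $1$ in their span (Lemma~\ref{lem:regular}). It is also regular if $\rho(F)=2n$.

\begin{theorem}[Tightness]\label{thm:tight}
Let $F$ be admissible.
\begin{enumerate}
\item[(a)] For every $\delta<1/2$,
\[
\rho(F)\le\PCC^\delta(S_F)\le\DCC(S_F)\le e(F)+2\le\rho(F)+4 .
\]
\item[(b)] Over $\C$, $\PCC^\delta(V(F))=\rho(F)$ for $0.495\le\delta<1/2$. If $F$ is regular, this holds for all $0<\delta<1/2$.
\item[(c)] Over $\R$, if $F$ is regular, then $\PCC^\delta(S(F))=\rho(F)$ for some $\delta<1/2$ depending on $F$.
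\end{enumerate}
\end{theorem}

\noindent\textbf{Proof technique.}
Alice's vector $f(X)$ lies on a variety of dimension $e_X$. Sending $e_X$ polynomials leaves the referee with finitely many candidates for it. Over $\C$, we make the false candidates generic, so that they do not satisfy the equation. Over $\R$, a generic false candidate may still have the wrong sign. There we cancel its contribution using messages with random exponents, whose parities flip the sign of a message but rarely change the sign of $F$ at the candidate.

One would like the formula $\PCC^{1/3}(S_F)=\rho(F)$ for all admissible $F$. It is false over both fields.

\begin{theorem}\label{thm:example}
Let $n=3$ and $F=(X_1Y_1+X_2Y_2)^3+X_2^4X_3Y_1^3+Y_2^4Y_3X_1^3$. Then $F$ is admissible, $\rho(F)=4$ and $e(F)=6$. Over $\C$, $\PCC^\delta(V(F))\ge5$ for every $\delta<3/7$. Over $\R$, $\PCC^\delta(S(F))=6$ for every $\delta<1/2$.
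\end{theorem}

\subsubsection{New lower bounds}

The following values hold over both fields and at every error below $1/2$ (Corollary~\ref{cor:apps}).
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
$F$ & Lower bound from~\cite{BDHLM} & Exact value\\
\midrule
$\IP_n$, $n\ge2$ & $2n-4$ & $2n$\\
$X^TAY$, $\operatorname{rank}A=r\ge2$ & $2r-4$ & $2r$\\
$\SI_{n,\varepsilon}=\prod_{i,j}(X_i-Y_j)-\varepsilon$, $n\ge2$, $\varepsilon>0$ & $2n-6$ & $2n$\\
$\det(X+Y)$, $m\times m$ matrices, $m\ge3$ & at most $4m-4$ & $2m^2$\\
\bottomrule
\end{tabular}
\end{center}
The determinant is not treated in~\cite{BDHLM}. The entry records the limit of the criteria there: at a singular matrix, the Hessian of the determinant has rank at most $2m$~\cite{MR04}.

\subsubsection{Extension to BSS machines}

In the BSS model of~\cite{BDHLM}, all parties may divide and branch internally. Here the answer has no exceptions.

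\begin{theorem}\label{thm:bss}
Let $F\in\R[X,Y]$ be admissible. In the BSS model, the deterministic complexity of $S(F)$ and its probabilistic complexity at every error below $1/2$ are both $d(F)$.
\end{theorem}

For $\IP_n$ the value is $2n-2$. So no argument that also applies to BSS protocols, as the framework of~\cite{BDHLM} does, can prove the bound $2n$ for inner product.

\subsection{Related work}

Hessian bounds originate with Abelson~\cite{Abe80}. Luo and Tsitsiklis~\cite{LT93} used the transcendence degree of a coefficient field to determine, almost exactly, the one-way complexity of evaluating polynomials. Bl\"aser and Vicari~\cite{BV08} developed such methods for deterministic protocols with divisions and comparisons, including decision problems. Lemma~\ref{lem:factor} belongs to this line of work, and we claim no novelty for its underlying idea. The new points are the invariant $\rho$, which separates polynomial from rational messages, its use against probabilistic protocols, and the matching upper bounds.

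The boundary argument in Sections~\ref{sec:lower} and~\ref{sec:bss} is Grigoriev's~\cite{Gri08}, in the general form of~\cite{BDHLM}. Generic projections and primitive elements are classical tools of elimination theory. Our use of random parities is related to the random products in Grigoriev's protocol for the orthant. Turning a signed sum of tests into a protocol is standard in unbounded-error communication~\cite{PS86}.

\subsection{Discussion and open problems}
\begin{itemize}
\item For a general regular $F$ over $\R$, we determine $\PCC^{1/3}(S(F))$ only up to an additive $2$. Does Theorem~\ref{thm:tight}(c) hold at error $1/3$?
\item For irregular $F$, Theorem~\ref{thm:example} shows that an exact formula at error $1/3$ needs more information than $\rho(F)$. We do not have such a formula.
\item Is there a comparable description for varieties of higher codimension?
\end{itemize}

\section{Preliminaries}

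\subsection{Protocols}

We use the model of~\cite{BDHLM}. A deterministic protocol is a finite tree whose leaves accept or reject. At each internal node, one player sends the value of a polynomial in his or her input. The referee then evaluates one \emph{testing polynomial} in the messages sent so far. The tree branches on its sign over $\R$, and on whether it vanishes over $\C$. Substituting the messages into a testing polynomial gives a polynomial in $\F[X,Y]$, which we call a \emph{test}. The cost is the depth of the tree.

A probabilistic protocol is a finitely supported distribution on trees, and its cost is their largest depth. It has error $\delta$ if it is wrong on each input with probability at most $\delta$. Our lower bounds also hold with several tests per node, as in~\cite{Gri08}. Our protocols use only one.

We use the Schwartz--Zippel lemma: a nonzero polynomial of degree at most $D$ vanishes on at most a $D/|\Gamma|$ fraction of a grid $\Gamma^N$. We also use standard semialgebraic geometry~\cite{BCR}. The Euclidean boundary of $S$ is denoted $\partial S$.

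\begin{fact}\label{fact:boundary}
If $F$ is admissible, then $\partial S_F\subseteq V(F)$, and $F$ divides every polynomial that vanishes on $\partial S_F$.
\end{fact}
\begin{proof}
Over $\C$ this is the Nullstellensatz. Over $\R$, the set $\partial S(F)$ separates two nonempty open sets, so it has dimension $2n-1$~\cite[Section~4.5]{BCR}. The common zeros of two coprime polynomials have smaller dimension.
\end{proof}

\subsection{The invariants}

If $F$ is admissible, then $k\ge2$ and the $f_i$ have no common factor. In particular $d_X\ge1$. We will repeatedly use two remarks. First, if $K_X$ is algebraic over $\F(a_1,\dots,a_r)$ with $r=d_X$, then each $a_i$ is algebraic over $K_X$. Second, a derivation of $\F(X)$ that kills $K_X$ kills every element algebraic over $K_X$.

\begin{lemma}\label{lem:regular}
Let $F$ be irreducible and involve both $X$ and $Y$.
\begin{enumerate}
\item[(i)] If $1$ is in the span of the $f_i$, then $d_X=\rho_X=e_X$.
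\item[(ii)] If $F$ is homogeneous in $X$, then $\rho_X=e_X=d_X+1$.
\item[(iii)] If $F\nmid R_F$, then $d(F)=2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $K_X=\F(f)$. In (ii), the derivation $\sum_iX_i\partial_{X_i}$ kills $K_X$. Hence every polynomial algebraic over $K_X$ is constant, and $\rho_X>d_X$.

For (iii), suppose that $d_X<n$. Some nonzero derivation $\xi=\sum_i\xi_i(X)\partial_{X_i}$ kills $K_X$, so $\xi f=\lambda f$ with $\lambda\in\F(X)$. After scaling, $\lambda$ and the $\xi_i$ are polynomials. Then $\xi F=\lambda F$. Multiplying the matrix that defines $R_F$ on the left by $(\xi_1,\dots,\xi_n,-\lambda)$ gives $(0,\dots,0,\lambda F)$. The row $(\xi_1,\dots,\xi_n,-\lambda)$ is nonzero modulo $F$, because $F$ involves $Y$. Thus $F\mid R_F$. The case $d_Y<n$ is symmetric.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:old}, both $\nabla_XF(u)$ and $\nabla_YF(u)$ are nonzero, and $F\nmid R_F$. So $F$ is admissible and $d(F)=2n$, as claimed earlier.

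\begin{lemma}\label{lem:irregular}
Let $F\in\C[X,Y]$ be admissible, with $\rho_X<e_X$. Then $\rho_X\ge2$, and there is a nonzero $h\in\C[X]$ such that the Zariski closures of $(hf)(\C^n)$ and $f(\{h=0\})$ have dimension at most $\rho_X$.
\end{lemma}
\begin{proof}
Here $\rho_X=d_X=e_X-1$. Take polynomials $a=(a_1,\dots,a_{\rho_X})$ as in the definition of $\rho_X$. Choose a nonzero $c\in\C[a]$ such that every $cf_i/f_1$ is integral over $\C[a]$, and hence is a polynomial. Since the $f_i$ have no common factor, $h=c/f_1$ is a polynomial. The $hf_i$ are algebraic over $\C(a)$, which proves the first dimension bound.

The element $c$ is algebraic over $\C(f)$, so $\sum_jq_j(f)c^j=0$ for polynomials $q_j$ with $q_0(f)\ne0$. Then $q_0$ vanishes on $f(\{h=0\})$. It does not vanish identically on the closure of $f(\C^n)$, which is irreducible of dimension $\rho_X+1$. This proves the second bound.

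Suppose that $\rho_X=1$. By the Gordan--Noether theorem~\cite[Section~1.2]{Sch00}, a subfield of $\C(X)$ of transcendence degree one that contains a nonconstant polynomial is generated over $\C$ by a polynomial $p$. Apply this to $K_X(a_1)$. Then $f$ is proportional to $(P_i(p))_i$ for univariate polynomials $P_i$ with no common factor. Neither tuple has a common factor in $\C[X]$, so the proportionality factor is constant. Hence $e_X=1$, a contradiction.
\end{proof}

\section{Communication upper bounds}\label{sec:upper}

\subsection{A deterministic protocol}

\begin{lemma}\label{lem:send}
Let $W\subseteq\F^k$ be an algebraic set of dimension at most $m$. A player holding $w\in W$ can send at most $m+1$ messages, with no test needed after the last, so that the following holds on each branch: $w=N/D$, where the vector $N$ and the scalar $D$ are polynomials in the messages and $D$ is nonzero on that branch.
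\end{lemma}
\begin{proof}
We use induction on $m$. If $W$ is finite, send a linear form that is injective on $W$, and interpolate.

Now let $\dim W=m\ge1$. Choose a Noether normalization $\F[u]\subseteq\F[W]$, where $u=(u_1,\dots,u_m)$. The algebra $\F[W]\otimes_{\F[u]}\F(u)$ is the product of the function fields of the $m$-dimensional components of $W$. These are finite separable extensions of the infinite field $\F(u)$, so the algebra has a single generator $y$. We may take $y\in\F[W]$, and after adding a constant, $y$ vanishes identically on no component. There is then a nonzero $\Delta\in\F[u]$ with $\Delta w_i\in\F[u,y]$ for every coordinate $w_i$.

The player first sends $t=\Delta(u)y$, and the referee tests it. If $t\ne0$, the player sends $u$. Then $y=t/\Delta(u)$, and hence $w$, has the required form. If $t=0$, then $w$ lies in $W\cap\{t=0\}$, which has dimension less than $m$. By induction, $m$ further messages suffice.
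\end{proof}

\begin{proposition}\label{prop:det}
For every nonzero $F$, $\DCC(S_F)\le e(F)+2$.
\end{proposition}
\begin{proof}
The Zariski closures of $f(\F^n)$ and $g(\F^n)$ have dimensions $e_X$ and $e_Y$. Lemma~\ref{lem:send} gives $f(X)=N/D$ and then $g(Y)=N'/D'$. At the last node, test $DD'\langle N,N'\rangle$, whose value is $(DD')^2F(X,Y)$.
\end{proof}

\subsection{Over the complex numbers}

\begin{definition}
A set $T\subseteq\C^k\times\C^l$ is \emph{$c$-testable} if there is a polynomial $G(\omega,w,z)$ such that
\begin{itemize}
\item $T=\{(w,z):G(\cdot,w,z)\equiv0\}$, and
\item for each $\omega$, $G(\omega,\cdot,\cdot)$ is a polynomial in at most $c$ polynomials, each depending only on $w$ or only on $z$.
\end{itemize}
A \emph{$c$-piece} is a difference $T\setminus T'$ of $c$-testable sets with $T'\subseteq T$.
\end{definition}

Choosing $\omega$ from a large grid gives a protocol of cost $c$ that always accepts points of $T$, and accepts every other point with arbitrarily small probability. Both notions are preserved under preimages by maps $(w,z)\mapsto(\Lambda(w),\Lambda'(z))$ with $\Lambda,\Lambda'$ polynomial.

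\begin{lemma}[Generic projections]\label{lem:proj}
Let $r,s\ge1$. Let $W\subseteq\C^k$, $Z\subseteq\C^l$ and $\Omega\subseteq W\times Z$ be algebraic sets with $\dim W\le r$, $\dim Z\le s$ and $\dim\Omega<r+s$. Let $W'\subseteq\C^k$ and $Z'\subseteq\C^l$ be algebraic sets with $\dim W'<r$ and $\dim Z'<s$. Suppose that
\[
\dim\{z:(w,z)\in\Omega\}<s\ \text{ for }w\notin W',\qquad
\dim\{w:(w,z)\in\Omega\}<r\ \text{ for }z\notin Z'.
\]
Put $N=(W'\times\C^l)\cup(\C^k\times Z')$. Then $N$ and $\Omega\cup N$ are $(r+s)$-testable. In particular, $\Omega\setminus N$ is an $(r+s)$-piece.
\end{lemma}
\begin{proof}
The messages are $Aw$ and $Bz$, where $A\in\C^{r\times k}$ and $B\in\C^{s\times l}$. Let $U$ consist of the pairs $(A,B)$ such that $\ker A$ contains no point at infinity of $W$, and $\ker B$ contains none of $Z$. By the dimension bounds, $U$ is a nonempty Zariski open set. The map
\[
U\times\Omega\to U\times\C^{r+s},\qquad (A,B,w,z)\mapsto(A,B,Aw,Bz)
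\]
is proper. Indeed, if $A_j\to A$ and $w_j\to\infty$ in $W$ with $A_jw_j$ bounded, then a limiting direction of the $w_j$ lies in $\ker A$; likewise for $B$. Thus the image $H$ is Zariski closed in $U\times\C^{r+s}$. Let $P_1,\dots,P_m$ generate the ideal of polynomials vanishing on $H$, and put
\[
G_0=\sum_i\mu_iP_i(A,B,Aw,Bz).
\]
For $(w,z)\in\Omega$, this vanishes identically in $(\mu,A,B)$.

Fix $(w,z)\notin\Omega\cup N$, and consider the points $(w',z')\in\Omega$ with $Aw'=Aw$ and $Bz'=Bz$. Those with $w'\ne w$ and $z'\ne z$ range over a set of dimension less than $r+s$, and each imposes $r+s$ independent linear conditions on $(A,B)$. Those with $w'=w$ range over a set of dimension less than $s$, and each imposes $s$ conditions. The case $z'=z$ is symmetric. So for generic $(A,B)$ there is no such point, and $G_0$ does not vanish identically.

The same argument for one player gives a polynomial $G_1$ that depends on $w$ only through $Aw$, and vanishes identically exactly when $w\in W'$. Define $G_2$ similarly for $Z'$. Then $G_1G_2$ tests $N$, and $G_0G_1G_2$ tests $\Omega\cup N$.
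\end{proof}

\begin{corollary}\label{cor:e}
If $F\in\C[X,Y]$ is admissible, then $\PCC^\delta(V(F))\le e(F)$ for every $\delta>0$.
\end{corollary}
\begin{proof}
Let $W$ and $Z$ be the closures of $f(\C^n)$ and $g(\C^n)$. They are irreducible and span $\C^k$, so no nonzero vector is orthogonal to all of $W$ or all of $Z$. Apply Lemma~\ref{lem:proj} to the orthogonal pairs in $W\times Z$, with $r=e_X$, $s=e_Y$ and $W'=Z'=\{0\}$. The preimage of $\Omega\cup N$ under $(f,g)$ is $V(F)$.
\end{proof}

For irregular $F$ we must work with reducible $W$ and $Z$. Let
\[
O=\{(w,z)\in\C^k\times\C^k:w\ne0,\ z\ne0,\ \langle w,z\rangle=0\}.
\]

\begin{lemma}\label{lem:ten}
Let $r\ge2$ and $s\ge1$, and let $W,Z\subseteq\C^k$ be algebraic sets with $\dim W\le r$ and $\dim Z\le s$. If $s=1$, assume that $Z$ is finite, or is irreducible and spans $\C^k$. Then $O\cap(W\times Z)$ is covered by at most ten $(r+s)$-pieces contained in $O$.
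\end{lemma}
\begin{proof}
Assume that $W$ and $Z$ are nonempty, and call $r+s-\dim W-\dim Z$ the \emph{slack}. If the slack is at least $2$, one piece suffices. To obtain it, apply Lemma~\ref{lem:proj} to all orthogonal pairs in $W\times Z$, with parameters $\dim W+1$ and $\dim Z+1$ and with $W'=Z'=\{0\}$.

In general, let $W_1,\dots,W_m$ be the irreducible components of $W$ other than $\{0\}$. Choose a polynomial $q_j$ that vanishes at $0$ and on every other component, but not on all of $W_j$. Define $Z_i$ and $q_i'$ similarly. Put
\[
W^*=\bigcup_j\bigl(W_j\cap\{q_j=0\}\bigr)\ \cup\bigcup_{W_j\not\perp Z_i}\bigl(W_j\cap Z_i^\perp\bigr),
\]
and define $Z^*$ symmetrically. Then $\dim W^*<\dim W$ and $\dim Z^*<\dim Z$. We cover the required pairs with $w\notin W^*$ and $z\notin Z^*$ by two pieces.

\textbf{Non-orthogonal components.} Let $\Omega$ consist of the orthogonal pairs in the sets $W_j\times Z_i$ with $W_j\not\perp Z_i$. Lemma~\ref{lem:proj} applies with $W'=W^*\cup\{0\}$ and $Z'=Z^*\cup\{0\}$, and gives the first piece.

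\textbf{Orthogonal components.} Let $p_1,\dots,p_t$ generate the ideal of $W$, and put $\Lambda=(q_1,\dots,q_m,p_1,\dots,p_t)$. For $j\le m$, the vector $\Lambda(w)$ is a nonzero point of the $j$th coordinate axis exactly when $w\in W_j$ and $q_j(w)\ne0$. Define $\Lambda'$ similarly for Bob. Let $\Omega$ be the union, over the pairs with $W_j\perp Z_i$, of the product of the $j$th and $i$th axes. Lemma~\ref{lem:proj}, with parameters $2,2$ and $W'=Z'=\{0\}$, gives a $4$-piece. Its preimage under $(\Lambda,\Lambda')$ is the second piece.

The cost $4$ exceeds $r+s$ only if $s=1$. In that case, if $Z$ is irreducible and spanning, there are no orthogonal components. If $Z$ is finite, Bob uses $z$ itself in place of $\Lambda'(z)$, and the points $Z_i$ in place of the axes. The parameters $2,1$ then give a $3$-piece.

The remaining pairs lie in $W^*\times Z$ or $W\times Z^*$. Both satisfy the hypotheses and have larger slack. Hence $2+2\cdot1=4$ pieces suffice for slack $1$, and $2+2\cdot4=10$ for slack $0$.
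\end{proof}

\begin{proposition}\label{prop:complex}
If $F\in\C[X,Y]$ is admissible, then $\PCC^{0.495}(V(F))\le\rho(F)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:e} and symmetry, assume that $\rho_X<e_X$. Lemma~\ref{lem:irregular} gives Alice two maps, $hf$ and $f$, and two corresponding algebraic sets of dimension at most $\rho_X$. Whenever $f(x)\ne0$, one of the maps sends $x$ to a nonzero point of its set. Bob has two such maps if $\rho_Y<e_Y$, and then $\rho_Y\ge2$. Otherwise he uses only $g$ and the closure of its image.

Apply Lemma~\ref{lem:ten}, with $r=\rho_X$ and $s=\rho_Y$, to each pair of sets, and take preimages. This gives at most $40$ pieces inside $V(F)$, covering all its points with $f(x)\ne0$ and $g(y)\ne0$. The set $\{f=0\}\cup\{g=0\}$ is $2$-testable. Allowing repetitions, $V(F)$ is therefore a union of $41$ $\rho(F)$-pieces $T_\nu\setminus T'_\nu$.

Choose uniformly among the following $83$ protocols: reject outright; for each $\nu$, test for $T_\nu$; and for each $\nu$, test for $T'_\nu$ and negate the answer. An input lying in exactly $j$ pieces is accepted with probability $(41+j)/83$, up to an arbitrarily small error. Since $41/83<0.495$, the claim follows.
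\end{proof}

\subsection{Over the real numbers}

A \emph{step function} is a semialgebraic function with finitely many values. The main step is an approximation theorem for one player.

\begin{proposition}\label{prop:density}
Let $W\subseteq\R^k$ be an irreducible algebraic set of dimension $e\ge1$. Every step function $\psi$ on $W\times\R^l$ is a uniform limit of finite linear combinations of functions $\phi(a(w),z)$, where $a:\R^k\to\R^e$ is a polynomial map and $\phi$ is a step function.
\end{proposition}

We first divide $W$ into cells with good logarithmic coordinates. We use Hironaka's theorem~\cite{Hir64} in the following form. If $U$ is a smooth dense open subset of a projective variety over $\R$, then finitely many blow-ups with centres outside $U$ give a smooth projective variety $\overline U$ in which $\overline U\setminus U$ is a divisor with simple normal crossings.

\begin{lemma}\label{lem:cells}
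There are a polynomial $\kappa\ge0$ and a polynomial map $P$ on $\R^k$ with the following properties. The map $y=P/\kappa$ is injective on $W^\circ=W\cap\{\kappa>0\}$. The set $W$ is the disjoint union of a semialgebraic set of dimension less than $e$ and finitely many semialgebraic \emph{cells}. For each cell $\Sigma$ there are a point $p$, a radius $R>0$ and polynomials $a_1,\dots,a_e$ divisible by $\kappa$ such that, on
\[
B=\{w\in W^\circ:|y(w)-p|<2R,\ a_1(w)>0,\dots,a_e(w)>0\},
\]
both $y$ and $\log\kappa$ are Lipschitz functions of $\log a=(\log a_1,\dots,\log a_e)$. Moreover, $\Sigma\subseteq B\cap\{|y-p|<R\}$.
\end{lemma}
\begin{proof}
Choose a nonzero $q\in\R[W]$ such that $U=\operatorname{Spec}\R[W][1/q]$ is smooth. Embed $U$ as a closed affine variety, and apply Hironaka's theorem to its projective closure. Put $E=\overline U\setminus U$. Some very ample divisor is supported on $E$. Indeed, the hyperplane at infinity is ample on the closure, and after each blow-up we may take a large multiple of the pullback minus the exceptional divisor.

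A basis $s_0,\dots,s_N$ for the sections of this divisor consists of elements of $\R[W][1/q]$ with no common zero on $U$. Multiplying by a power of $q$, we may assume that they are polynomials divisible by $q$. Put $\kappa=\sum_is_i^2$ and $y=(s_is_j/\kappa)_{i,j}$. Then $W^\circ=U(\R)$, and $y$ extends to an embedding of $\overline U(\R)$ as a compact smooth manifold $M$ in Euclidean space.

Fix $p\in M$. There are local coordinates $t_1,\dots,t_e$ centred at $p$ such that $E\subseteq\{t_1\cdots t_e=0\}$ near $p$. The local ring at $p$ is a localization of $\R[y]$, so we may take the $t_j$ to be polynomials in $y$. The $s_i$ generate the line bundle of a divisor supported on $E$. Hence, near $p$,
\[
\kappa=\theta\cdot t_1^{v_1}\cdots t_e^{v_e}
\]
for integers $v_j$ and a smooth nonvanishing function $\theta$.

Take an even integer $m$ larger than the degrees of the $t_j$, and put $a_j=\kappa^mt_j(y)$. This is a polynomial divisible by $\kappa$, and it has the sign of $t_j$ on $W^\circ$. On each open orthant of the cube $\{\max_j|t_j|<\gamma\}$, use the coordinates $\xi_j=\log|t_j|$. They range over a convex set, and
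\[
\log|a|=(I+m\one v^T)\,\xi+m\log|\theta|\,\one ,
\]
where $\one$ is the all-ones vector. The matrix has determinant $1+m\sum_jv_j$, which is odd and hence nonzero. The last term has Lipschitz constant $O(\gamma)$ in $\xi$. So, for small $\gamma$, the vector $\xi$ is a Lipschitz function of $\log|a|$ on each orthant. Both $y$ and $\log\kappa$ are Lipschitz in $\xi$.

Choose $R$ so that the part of $M$ within distance $2R$ of $p$ lies in this cube. Finitely many of the balls of radius $R$ cover $M$. Remove $W\setminus W^\circ$ and the coordinate hyperplanes of these charts, which have dimension less than $e$. Partition the rest by ball and orthant, and change the signs of the $a_j$ to make them positive on each cell.
\end{proof}

We will also use Wilkie's theorem that the real field with exponentiation is o-minimal~\cite{Wil96}. In particular, in a family of subsets of $\R$ definable in that structure, the number of connected components is uniformly bounded~\cite{vdD98}.

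\begin{proof}[Proof of Proposition~\ref{prop:density}]
Assume that $|\psi|\le1$. It suffices to approximate $\psi\one_{W'}$ for a semialgebraic $W'\subseteq W$ of dimension less than $e$, and $\psi\one_\Sigma$ for a cell $\Sigma$.

\textbf{Sets of small dimension.}
For $A\in\R^{e\times k}$, let $\phi_A(t,z)=\psi(w',z)$ if $w'$ is the unique point of $W'$ with $Aw'=t$. Let $\phi_A(t,z)=0$ if there is no such point or more than one. Then $\phi_A(Aw,z)=\psi(w,z)\one_{W'}(w)$ unless $A(w'-w)=0$ for some $w'\in W'\setminus\{w\}$. For fixed $w$, these exceptional matrices form a semialgebraic set of dimension less than $ek$. By quantifier elimination, this set lies in a hypersurface whose degree is bounded independently of $w$. Averaging over a large grid of matrices gives the approximation.

\textbf{The approximant for a cell.}
Take $p,R,a$ from Lemma~\ref{lem:cells}. For $R<r<2R$, define the polynomial
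\[
\lambda=r^2\kappa^2-|P-\kappa p|^2,
\]
which equals $\kappa^2(r^2-|y-p|^2)$ on $W^\circ$ and is positive on $\Sigma$. For real $\alpha,\beta>0$ and $w\in W$, consider the following equations in $w'\in\Sigma$:
\begin{equation}\label{eq:candidate}
\lambda(w')^\alpha a_1(w')^\beta=|\lambda(w)|^\alpha|a_1(w)|^\beta,\qquad a_j(w')=a_j(w)\quad(2\le j\le e).
\end{equation}
Let $\Theta_{\alpha,\beta}(w,z)=\psi(w',z)$ if they have a unique solution $w'$, and let it be $0$ otherwise. This function has finitely many values. It is definable with exponentiation, jointly in $(r,\alpha,\beta,w,z)$. So there is a constant $D$ such that, whatever the other arguments are, it is piecewise constant in $\alpha$ with at most $D$ pieces, and likewise in $\beta$.

For positive integers $\alpha,\beta$, put
\[
\Phi_{\alpha,\beta}(w,z)=\sgn\bigl(\lambda(w)^\alpha a_1(w)^\beta\bigr)\,\Theta_{\alpha,\beta}(w,z).
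\]
This is a step function of $z$ and the $e$ polynomials $\lambda^\alpha a_1^\beta,a_2,\dots,a_e$. Fix a positive integer $L$ and a radius $r'\in(R,r)$. Let $\Phi$ be the average of $\Phi_{\alpha,\beta}$ over $1\le\alpha\le L$ and $\beta_0<\beta\le\beta_0+L$, where the integer $\beta_0$ is chosen below.

\textbf{Correctness.}
We compare $\Phi$ with $\psi\one_\Sigma$ in four cases.
\begin{enumerate}
\item Suppose that $\lambda(w)a_1(w)=0$, or that $a_j(w)\le0$ for some $j\ge2$. Then $w\notin\Sigma$ and~\eqref{eq:candidate} has no solution, so $\Phi=0$.
\item Suppose otherwise that $\lambda(w)<0$ or $a_1(w)<0$. Again $w\notin\Sigma$. The sign in $\Phi_{\alpha,\beta}$ alternates with $\alpha$ or with $\beta$. Each interval on which $\Theta$ is constant contributes at most $1$ in absolute value to the alternating sum. Thus $|\Phi|\le D/L$.
\item In the remaining cases, $w\in B$ and $|y(w)-p|<r$. Suppose that $|y(w)-p|\le r'$. On $B\cap\{|y-p|\le r'\}$, the function $\log\lambda=2\log\kappa+\log(r^2-|y-p|^2)$ is $C$-Lipschitz in $\log a$, for some $C$. A solution of~\eqref{eq:candidate} therefore satisfies
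\[
\beta\Bigl|\log\frac{a_1(w')}{a_1(w)}\Bigr|
=\alpha\Bigl|\log\frac{\lambda(w')}{\lambda(w)}\Bigr|
\le CL\Bigl|\log\frac{a_1(w')}{a_1(w)}\Bigr|.
\]
Choose $\beta_0>CL$. Then $a(w')=a(w)$, so $y(w')=y(w)$ and $w'=w$. Hence $\Phi=\psi\one_\Sigma$ at $(w,z)$.
\item Finally, if $r'<|y(w)-p|<r$, then $w\notin\Sigma$ and $|\Phi|\le1$.
\end{enumerate}
Now average over $L$ disjoint choices of the interval $(r',r)$. Each $w$ falls into the last case for at most one choice. The total error is at most $(D+1)/L$, and $D$ does not depend on $L$.
\end{proof}

\begin{proposition}\label{prop:real}
If $F\in\R[X,Y]$ is admissible, then $\PCC^\delta(S(F))\le e(F)$ for some $\delta<1/2$.
\end{proposition}
\begin{proof}
Let $\psi(w,z)=1$ if $\langle w,z\rangle\le0$, and $\psi(w,z)=-1$ otherwise. Apply Proposition~\ref{prop:density} to the closure of $f(\R^n)$. Then apply it to each resulting step function on the closure of $g(\R^n)$, treating Alice's messages as parameters. This approximates $\psi(f(X),g(Y))$, to within $1/2$, by a finite linear combination $\Phi$ of step functions of $e_X$ messages of Alice and $e_Y$ messages of Bob.

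Every step function is a linear combination of signs of polynomials. Indeed, $\one_{Q>0}=(\sgn Q+\sgn Q^2)/2$, $\one_{Q=0}=1-\sgn Q^2$, and a product of signs is the sign of a product. Thus $\Phi=\sum_ic_i\sgn Q_i$, where $c_i>0$ and each $Q_i$ is a polynomial in $e(F)$ messages.

Choose $i$ with probability proportional to $c_i$. Accept if $Q_i>0$, reject if $Q_i<0$, and use a fair coin if $Q_i=0$. The acceptance probability is $1/2+\Phi/(2\sum_ic_i)$. Since $\Phi\ge1/2$ on $S(F)$ and $\Phi\le-1/2$ elsewhere, the error is bounded away from $1/2$.
\end{proof}

\section{Framework for probabilistic lower bounds}\label{sec:lower}

\begin{lemma}[Coefficients of a factor]\label{lem:factor}
Let $\F\subseteq L\subseteq\F(X)$ be fields. If $F\in\F[X,Y]$ divides a nonzero $G\in L[Y]$ in $\F(X)[Y]$, then $K_X$ is algebraic over $L$.

In particular, suppose that $F$ divides a nonzero polynomial $P(a_1(X),\dots,a_r(X),b_1(Y),\dots,b_s(Y))$ with polynomial $a_i$ and $b_j$. Then $K_X$ is algebraic over $\F(a)$ and $K_Y$ over $\F(b)$, so $r\ge\rho_X$ and $s\ge\rho_Y$.
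\end{lemma}
\begin{proof}
Let $\overline L$ be the algebraic closure of $L$ inside an algebraic closure $\overline{\F(X)}$. Factor $G$ into irreducibles in $\overline L[Y]$. These remain irreducible over $\overline{\F(X)}$, because $\overline L$ is algebraically closed. By unique factorization, $F$ is a product of some of them and a scalar from $\overline{\F(X)}$. So all ratios of its nonzero coefficients lie in $\overline L$, and these ratios generate $K_X$. For the second statement, take $L=\F(a)$, and then exchange the players.
\end{proof}

As in~\cite{Gri08,BDHLM}, the lower bound needs only that the boundary of the set contains a large part of the hypersurface.

\begin{theorem}\label{thm:framework}
Let $F\in\F[X,Y]$ be irreducible and let $S\subseteq\F^n\times\F^n$. Suppose that $F$ divides every polynomial that vanishes on $\partial S\cap V(F)$. Then $\PCC^\delta(S)\ge\rho(F)$ for every $\delta<1/2$.
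\end{theorem}
\begin{proof}
Let $G$ be the product of all nonzero tests in all trees of a protocol for $S$. If $G(u)\ne0$, then every tree has constant output near $u$. So the acceptance probability is constant near $u$, and since $\delta<1/2$, we have $u\notin\partial S$. Thus $G$ vanishes on $\partial S$, and $F\mid G$. Being irreducible, $F$ divides one of the nonzero tests. By Lemma~\ref{lem:factor}, at least $\rho(F)$ messages are sent on the path to that test.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:tight}]
Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:framework} and Fact~\ref{fact:boundary}. The upper bounds in Theorem~\ref{thm:tight} are Proposition~\ref{prop:det} for (a), Proposition~\ref{prop:complex} and Corollary~\ref{cor:e} for (b), and Proposition~\ref{prop:real} for (c).
\end{proof}

\section{New probabilistic lower bounds}\label{sec:new}

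\subsection{Inner product, set intersection and the determinant}

\begin{corollary}\label{cor:apps}
Over both fields and for every $\delta<1/2$, the complexities $\PCC^\delta(S_F)$ and $\DCC(S_F)$ are both equal to
\begin{enumerate}
\item[(i)] $2r$, if $F=X^TAY$ and $A$ has rank $r\ge2$;
\item[(ii)] $2n$, if $F=\SI_{n,\varepsilon}$ with $n\ge2$ and $\varepsilon>0$;
\item[(iii)] $2\ell$, if $F=h(X+Y)$, where $h$ is irreducible, takes both signs when $\F=\R$, and has first partial derivatives spanning a space of dimension $\ell$.
\end{enumerate}
In particular, the value is $2n$ for $\IP_n$ with $n\ge2$, and $2m^2$ for $\det(X+Y)$ on $m\times m$ matrices.
\end{corollary}
\begin{proof}
In each case $F$ is a polynomial in the stated number of linear forms of $X$ or of $Y$, which gives the upper bound. For the lower bound we compute $\rho_X$; the computation of $\rho_Y$ is the same.

(i) The polynomial is a quadratic form of rank $2r\ge4$, so it is irreducible, and it takes both signs over $\R$. The $f_i$ are $r$ independent linear forms. Lemma~\ref{lem:regular}(ii) gives $\rho_X=r$.

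(ii) Irreducibility is proved in~\cite[Section~6.4]{BDHLM}. The polynomial is negative at $0$, and positive at $X=(t,\dots,t)$, $Y=0$ for large $t$. For $0\le i\le n$, the coefficient of $Y_1^{n-i}(Y_2\cdots Y_n)^n$ is, up to sign, the $i$th elementary symmetric polynomial in $X$. Hence $d_X=n$.

(iii) By Taylor's formula, the $f_i$ span the space of all partial derivatives of $h$ of all orders, including $h$ itself. This space contains $1$. A vector $\xi$ is in the kernel of the Jacobian of $f$ at a point exactly when all derivatives of $\partial_\xi h$ vanish there, that is, when $\partial_\xi h\equiv0$. So $e_X=\ell$, and Lemma~\ref{lem:regular}(i) applies.
\end{proof}

\subsection{An irregular polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The polynomial $F$ is linear in $X_3$ with coprime coefficients, so it is irreducible. It is symmetric in the players, and $F(\sigma X,\tau Y)=\sigma\tau F(X,Y)$ for $\sigma,\tau\in\{\pm1\}$. In particular, it is admissible. Reading off its coefficients gives $e_X=3$ and
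\[
K_X=\F(X_1/X_2,\,X_2X_3)=\F(X_1X_3,\,X_2X_3),
\]
so $\rho_X=d_X=2$.

A polynomial algebraic over $K_X$ is killed by $X_1\partial_{X_1}+X_2\partial_{X_2}-X_3\partial_{X_3}$, so it lies in $\F[X_1X_3,X_2X_3]$. Lemma~\ref{lem:factor} now gives the following, and the same for Bob.
\begin{quote}
$(*)$ If a path contains a nonzero test divisible by $F$ and exactly two messages of Alice, then these messages are even functions of $X$ and are constant on $\{X_3=0\}$.
\end{quote}

\textbf{Over $\R$.}
Suppose that a protocol has cost at most $5$. For $u=(x,y)$, write $u_{\sigma\tau}=(\sigma x,\tau y)$. By Fact~\ref{fact:boundary}, there is a $u\in V(F)$ with $\nabla F(u)\ne0$ such that no irreducible factor of a nonzero test, other than $F$, vanishes at any $u_{\sigma\tau}$. Take $u^+$ and $u^-$ sufficiently close to $u$, with $F(u^+)>0>F(u^-)$. For a function $\phi$, put
\[
J(\phi)=\sum_{\sigma,\tau}\sigma\tau\bigl(\phi(u^-_{\sigma\tau})-\phi(u^+_{\sigma\tau})\bigr).
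\]
If $\phi$ is the acceptance probability, then $J(\phi)\ge4(1-2\delta)>0$.

Now let $\phi$ be the indicator of the inputs that follow one root-to-leaf path. If no nonzero test on the path is divisible by $F$, then $\phi$ is constant near each $u_{\sigma\tau}$, so $J(\phi)=0$. Otherwise each player sends at least two messages, and one of them sends exactly two. By $(*)$, $\phi$ is even in that player's input, and again $J(\phi)=0$. The acceptance probability is a linear combination of such indicators, a contradiction.

\textbf{Over $\C$.}
Let $L$ range over the four subspaces obtained by imposing neither, one or both of $X_3=0$ and $Y_3=0$. Then $V(F)\cap L=V(F_L)$, where $F_L=\IP_2$ if both are imposed and $F_L=F|_L$ otherwise. Each $F_L$ is irreducible and has $\rho_X=\rho_Y=2$. Indeed, if $X_3$ is free on $L$, then $F_L$ has the same field $K_X$ as $F$; otherwise Lemma~\ref{lem:regular}(ii) applies.

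Suppose that a protocol has cost at most $4$. Say that a tree \emph{serves} $L$ if it rejects a generic point of $L$ and accepts a generic point of $V(F_L)$. For each $L$, this happens with probability at least $1-2\delta$.

If a tree serves $L$, then the path of a generic point of $L$ contains a test whose restriction to $L$ is a nonzero multiple of $F_L$. By Lemma~\ref{lem:factor}, each player sends two messages on this path, and the four messages are algebraically independent on $L$. Thus the path takes the branch ``$\ne0$'' at every nonzero testing polynomial. This rule determines a path $\pi$ that does not depend on $L$. If $X_3$ is free on $L$, Alice's messages on $\pi$ are algebraic over $K_X$, hence constant on $\{X_3=0\}$. Otherwise they are algebraically independent on $\{X_3=0\}$. The same holds for Bob, so a tree serves at most one $L$.

If a tree serves a proper subspace, then a generic point of $\C^6$ also follows $\pi$ and is rejected. As the tree does not serve $\C^6$, it wrongly rejects a generic point of $V(F)$. Hence $3(1-2\delta)\le\delta$, that is, $\delta\ge3/7$.
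\end{proof}

\subsection{Reducible hypersurfaces}

Over $\C$, irreducibility can also be removed. A protocol may then ignore some of the components.

\begin{theorem}
Let $F=F_1\cdots F_m\in\C[X,Y]$, with pairwise non-proportional irreducible factors, and put $F_I=\prod_{i\in I}F_i$. Fix $\delta<1/2$, and let $p=(1-2\delta)/(1-\delta)$. Let $\tau$ be the least integer for which there is a random set $I\subseteq[m]$ with $\rho(F_I)\le\tau$ always and $\Pr[i\in I]\ge p$ for every $i$. Then
\[
\tau\le\PCC^\delta(V(F))\le\tau+4 .
\]
\end{theorem}
\begin{proof}
For the upper bound, accept outright with probability $\delta$. Otherwise sample $I$ and decide $V(F_I)$ by Proposition~\ref{prop:det}. Points of $V(F)$ are accepted with probability at least $\delta+(1-\delta)p=1-\delta$, and other points with probability $\delta$.

For the lower bound, consider in each tree the path followed by a generic input. Let $I$ consist of the $i$ such that $F_i$ divides a nonzero test on this path. Then $F_I$ divides the product of these tests, so $\rho(F_I)$ is at most the cost, by Lemma~\ref{lem:factor}. The path rejects with some probability $q\ge1-\delta$. If it rejects and $i\notin I$, then the tree wrongly rejects a generic point of $V(F_i)$. Conditioned on the path rejecting, we therefore have $\Pr[i\in I]\ge1-\delta/q\ge p$.
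\end{proof}

\section{Extension to bounded-time BSS machines}\label{sec:bss}

In the model of~\cite[Section~8]{BDHLM}, messages and tests are computed by finite computation trees. These may use real constants, the four arithmetic operations without division by zero, and branching on signs. A \emph{trace} records all branches taken by the players and the referee. There are finitely many traces, and along each one every computed value is a rational function of the input.

\begin{proof}[Proof of Theorem~\ref{thm:bss}]
\textbf{Lower bound.}
Let $G$ be the product of the numerators of all nonzero rational functions, in lowest terms, on which some trace of the protocol branches. If $G(u)\ne0$, then in every tree all inputs near $u$ follow the same trace as $u$. As in Theorem~\ref{thm:framework}, it follows that $F$ divides the numerator of one such function $Q$.

Since $F$ involves both $X$ and $Y$, the function $Q$ is computed by the referee. Thus $Q\in\R(a_1,\dots,a_r,b_1,\dots,b_s)$, where $a_i\in\R(X)$ and $b_j\in\R(Y)$ are the messages on the trace. Write $Q=N/D$ with $N,D\in\R(a)[Y]$. By Gauss's lemma, $F$ is prime in $\R(X)[Y]$. It divides the reduced numerator of $Q$ but not the reduced denominator, so it divides $N$. Lemma~\ref{lem:factor} gives $r\ge d_X$. Symmetrically, $s\ge d_Y$.

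\textbf{Upper bound.}
Alice computes $f(X)$. If it is nonzero, she divides it by the absolute value of its first nonzero coordinate. This does not change the sign of $\langle f(X),g(Y)\rangle$. The resulting vectors form a semialgebraic set of dimension at most $d_X$. A cylindrical decomposition splits this set into finitely many cells, each of which projects injectively onto at most $d_X$ coordinates.

Alice finds the index $j$ of her cell and these coordinates $t_1,\dots,t_{d_X}$, padding with zeros if needed. She sends
\[
2j+\frac{t_1}{1+|t_1|},\quad t_2,\quad\dots,\quad t_{d_X}.
\]
These $d_X$ numbers determine her normalized vector. Bob does the same with $d_Y$ numbers. The set of transcripts to be accepted is semialgebraic by the Tarski--Seidenberg theorem, so the referee's last machine can decide it.
\end{proof}

\end{document}
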